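# 3D-2D passage with determinant type constraints beyond $p$-growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the nonlinear membrane energy by $\Gamma$-convergence, under either of the constraints $\det\nabla\phi>0$ and $\det\nabla\phi=1$, without the usual upper bound of order $p$. We assume quadratic coercivity and a multiplicative condition that follows from Ball's bounds on the stresses. This covers Mooney–Rivlin materials and Ogden materials with arbitrarily large cofactor exponents. The coercivity exponent $2$ cannot be lowered. The proof rests on density and lower semicontinuity theorems in two variables, obtained by filling loops with discs whose Jacobian is bounded pointwise by the filling area.

*Key words.* Hyperelasticity, 3D-2D passage, $\Gamma$-convergence, determinant constraints, nonstandard growth, Lavrentiev phenomenon.

**Contents.** 1. Introduction and preliminaries. 2. Density and lower semicontinuity for moderate integrands. 3. 3D-2D passage with determinant type constraints. 4. Two filling theorems.

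## 1. Introduction and preliminaries

The stored energy $W:\mathbb M^{3\times3}\to[0,+\infty]$ of a hyperelastic material is finite only on $\mathbb G=\{\det F>0\}$, or on $\mathbb G=\{\det F=1\}$ if the material is incompressible. We treat both cases and always assume that
$$W\text{ is finite and continuous on }\mathbb G,\qquad W=+\infty\text{ outside }\mathbb G,\tag{1.1}$$
$$W(F)\ge c|F|^p-C\qquad\text{for some }c,C>0\text{ and }p>1.\tag{1.2}$$
Any rate of blow-up as $\det F\to0$ is allowed. The known derivations of the membrane energy under these constraints (see §1.3) also require, with the same $p$, that
$$\text{for every }\delta>0,\quad W(F)\le c_\delta(1+|F|^p)\quad\text{whenever }F\in\mathbb G\text{ and }\det F\ge\delta.\tag{1.3}$$
This excludes standard models of rubber. For instance, the Mooney–Rivlin energy
$$a\operatorname{tr}(F^TF)+b\operatorname{tr}\operatorname{cof}(F^TF)+f(\det F),\qquad a,b>0,$$
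is of order $t^2$ at $\operatorname{diag}(t,t^{-1/2},t^{-1/2})$ and of order $t^4$ at $\operatorname{diag}(t,t,t^{-2})$. No $p$ satisfies both (1.2) and (1.3).

The main purpose of this paper is to show that, for $p\ge2$, condition (1.3) can be replaced by the following one: there are $C>0$ and a neighbourhood $\mathcal N$ of the identity in $SL(3)$ such that
$$W(PFR)\le C(1+W(F))\qquad\text{for all }F\in\mathbb G\text{ and }P,R\in\mathcal N.\tag{1.4}$$
This is Theorem 3.2. It needs no convexity, isotropy or frame indifference, and no relation between the lower and upper growth exponents. We deduce it from Theorem 3.1, which also contains the theorem of Anza Hafsa and Mandallena [4, Théorème 3.2]. For every $p\in(1,2)$, the conclusion can fail under (1.4) (Proposition 3.7).

Throughout, $\Sigma\subset\mathbb R^2$ is a bounded Lipschitz domain, $Y=(0,1)^2$, $D_r$ is the open disc of radius $r$ centred at $0$, and $D=D_1$. For $\xi\in\mathbb M^{m\times2}$, $m\ge2$, we write $|\xi|$ for the operator norm and $J\xi=\sqrt{\det\xi^T\xi}$. The mean of $f$ over $E$ is $\langle f\rangle_E$, and $\mathcal Mf$ is the centred maximal function. Constants $C$ may change from line to line.

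### 1.1. Quasiconvexity and lower semicontinuity

A function $\Phi:\mathbb M^{m\times2}\to[0,+\infty)$ is quasiconvex if $\Phi(\xi)\le\langle\Phi(\xi+\nabla\varphi)\rangle_Q$ for all $\xi$, all squares $Q$ and all $\varphi\in W_0^{1,\infty}(Q;\mathbb R^m)$. It is then rank-one convex, hence continuous. In 1984, Acerbi and Fusco [1] obtained the following result.

**Theorem 1.1.** *If $\Phi$ is quasiconvex and $0\le\Phi\le C(1+|\cdot|^p)$, then $u\mapsto\int_\Sigma\Phi(\nabla u)$ is sequentially weakly lower semicontinuous on $W^{1,p}(\Sigma;\mathbb R^m)$.*

In 1997, Fonseca and Malý [14] treated an upper bound of order $q$, with $q<2p$ in two variables, along sequences in $W^{1,q}$. For polyconvex integrands, lower semicontinuity needs no upper bound (Ball [5]), but that theory does not provide approximation in energy by regular maps. We need both properties, and prove them in §2.

### 1.2. Relaxation

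Let $\operatorname{Aff}(U;\mathbb R^m)$ be the set of Lipschitz maps whose gradient, on an open subset of $U$ of full measure, is locally constant with finitely many values. Let $\operatorname{Aff}_0(U;\mathbb R^m)$ consist of those vanishing on $\partial U$. For a Borel function $V:\mathbb M^{m\times2}\to[0,+\infty]$, let $\mathcal QV$ be its quasiconvex envelope and put
$$\mathcal ZV(\xi)=\inf\big\{\langle V(\xi+\nabla\varphi)\rangle_Y:\varphi\in\operatorname{Aff}_0(Y;\mathbb R^m)\big\}.$$
The next facts go back to Dacorogna and to Fonseca [13]. In this form they are in [4, Proposition 2.3, Théorème 1.8-bis and §2.1.1].

**Proposition 1.2.**

(a) *In the definition of $\mathcal ZV$, any square $Q$ may replace $Y$. Moreover $\mathcal ZV(\xi)\le\langle\mathcal ZV(\xi+\nabla\varphi)\rangle_Q$ for all $\varphi\in\operatorname{Aff}_0(Q;\mathbb R^m)$.*

(b) *If $\mathcal ZV$ is finite, then it is continuous, quasiconvex and equal to $\mathcal QV$.*

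(c) *Given $\psi\in\operatorname{Aff}(\Sigma;\mathbb R^m)$ and $\eta>0$, there are $\psi_n\in\operatorname{Aff}(\Sigma;\mathbb R^m)$ converging uniformly to $\psi$ with $\int_\Sigma V(\nabla\psi_n)\le\int_\Sigma\mathcal ZV(\nabla\psi)+\eta$.*

### 1.3. 3D-2D passage

Let $\Sigma_\varepsilon=\Sigma\times(-\frac\varepsilon2,\frac\varepsilon2)$. For $\phi\in W^{1,p}(\Sigma_\varepsilon;\mathbb R^3)$, $\xi\in\mathbb M^{3\times2}$ and $\psi\in W^{1,p}(\Sigma;\mathbb R^3)$, set
$$I_\varepsilon(\phi)=\frac1\varepsilon\int_{\Sigma_\varepsilon}W(\nabla\phi),\qquad\pi_\varepsilon(\phi)=\frac1\varepsilon\int_{-\varepsilon/2}^{\varepsilon/2}\phi(\cdot,x_3)\,dx_3,$$
$$W_0(\xi)=\inf_{\zeta\in\mathbb R^3}W(\xi\mid\zeta),\qquad I_{\rm mem}(\psi)=\int_\Sigma\mathcal QW_0(\nabla\psi)\in[0,+\infty].$$

**Definition 1.3.** We write $I_{\rm mem}=\Gamma(\pi)\text{-}\lim I_\varepsilon$ if, for every $\psi\in W^{1,p}(\Sigma;\mathbb R^3)$:

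- every family with $\pi_\varepsilon(\phi_\varepsilon)\rightharpoonup\psi$ in $W^{1,p}$ satisfies $\liminf_{\varepsilon\to0} I_\varepsilon(\phi_\varepsilon)\ge I_{\rm mem}(\psi)$;
- some such family satisfies $\limsup_{\varepsilon\to0} I_\varepsilon(\phi_\varepsilon)\le I_{\rm mem}(\psi)$.

In 1993, Le Dret and Raoult established this convergence for finite energies of $p$-growth (see [18]). After work of Percivale and of Ben Belgacem [8], Anza Hafsa and Mandallena [3, 4] proved the following theorem.

**Theorem 1.4.** *Let $\mathbb G=\{\det F>0\}$. If $W:\mathbb M^{3\times3}\to[0,+\infty]$ is continuous and satisfies (1.1)–(1.3), then $I_{\rm mem}=\Gamma(\pi)\text{-}\lim I_\varepsilon$.*

The incompressible counterpart is due to Trabelsi [25] and to Conti and Dolzmann [11]. More recent work adds brittle fracture [2] or cohesive fracture [22], or identifies the limit on Young measures [23]. All these results keep (1.3). We know of no earlier derivation that covers the Mooney–Rivlin energy.

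## 2. Density and lower semicontinuity for moderate integrands

### 2.1. General theorems

**Definition 2.1.** A function $\Phi:\mathbb M^{m\times2}\to[0,+\infty)$ is *moderate* if there is $C>0$ such that
$$\Phi(2P\xi R)\le C(1+\Phi(\xi))\qquad\text{for all }\xi,\ P\in O(m),\ R\in O(2).$$

In §2 and §4 we fix $\Phi$ such that
$$\Phi\text{ is rank-one convex and moderate, and }\Phi(\xi)\ge c|\xi|^2-C\text{ with }c>0.\tag{2.1}$$
Constants may depend on $\Phi$ and $m$.

**Theorem 2.2.** *Assume (2.1). Let $u\in W^{1,2}(\Sigma;\mathbb R^m)$ with $\Phi(\nabla u)\in L^1(\Sigma)$. There are $u_n\in C^\infty(\overline\Sigma;\mathbb R^m)$ such that $u_n\to u$ in $W^{1,2}$ and $\Phi(\nabla u_n)\to\Phi(\nabla u)$ in $L^1$. The same holds with $u_n\in\operatorname{Aff}(\Sigma;\mathbb R^m)$.*

**Theorem 2.3.** *Assume (2.1) and that $\Phi$ is quasiconvex. If $u_n,u\in W^{1,2}(\Sigma;\mathbb R^m)$ and $u_n\to u$ in $L^2$, then $\int_\Sigma\Phi(\nabla u)\le\liminf_n\int_\Sigma\Phi(\nabla u_n)$.*

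Theorem 2.2 with $\Phi(\xi)=|\xi|^p+|\det\xi|^q$, together with Vitali's convergence theorem, gives the following.

**Corollary 2.4.** *Let $2\le p<\infty$ and $1\le q<\infty$. If $u\in W^{1,p}(\Sigma;\mathbb R^2)$ and $\det\nabla u\in L^q$, there are smooth $u_n$ with $u_n\to u$ in $W^{1,p}$ and $\det\nabla u_n\to\det\nabla u$ in $L^q$.*

The proofs use an isotropic function comparable to $1+\Phi$. Put
$$\Psi(\xi)=C_0+\max_{P\in O(m),\,R\in O(2)}\Phi(P\xi R),\qquad A(t)=\Psi(te_1\mid0),\qquad B(t)=\Psi(te_1\mid te_2),$$
where $t\ge0$ and $C_0>0$ is so large that $\Psi(\xi)\ge1+c|\xi|^2$.

**Lemma 2.5.**

(a) *$\Psi$ is a continuous nondecreasing function of the singular values, $\Phi\le\Psi\le C(1+\Phi)$, and $\Psi(2\xi)\le C\Psi(\xi)$. The function $A$ is convex.*

(b) *$\Psi(\xi)=A(|\xi|)$ if $J\xi=0$. For every $\xi$,*
$$\max\{A(|\xi|),B(\sqrt{J\xi})\}\le\Psi(\xi)\le C\big(A(|\xi|)+B(\sqrt{J\xi})\big).$$

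(c) *For $0<r\le s$,*
$$B(r)\le\frac{r^2}{s^2}B(s)+A(s),\qquad\frac{B(r)}{r^2}\le\frac{B(s)}{s^2}+2\int_r^s\frac{A(y)}{y^3}\,dy.$$

(The proof is in §2.4.) By (a), $A$ and $B$ are nondecreasing and doubling, hence of polynomial growth. Also, a bi-Lipschitz change of variables changes $\int\Psi(\nabla u)$ by at most a constant factor. We use these facts freely.

For a square $Q$, set
$$e(w,Q)=\min\Big\{\langle\Psi(\nabla w)\rangle_Q,\ B\big(\langle|\nabla w|^2\rangle_Q^{1/2}\big)\Big\}.$$
A cut-off may destroy the integrability of $\Psi(\nabla w)$. The next lemma repairs this, by means of the second term in the minimum.

**Lemma 2.6 (replacement).** *Let $U\subset\mathbb R^2$ be bounded and open, $w\in W^{1,2}(U;\mathbb R^m)$ and $h>0$. Let $S\subset U$ be a Borel set with $\int_SA(|\nabla w|)<\infty$. There is a grid of closed squares of side $h$, parallel to the axes, with the following property. If $\mathcal F$ is a family of grid squares contained in $S$, with union $Z$, then there is a continuous $v:Z\to\mathbb R^m$ such that:*

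- *$v$ is Lipschitz on each square;*
- *$v$ equals the trace of $w$ at the vertices, and on every edge along which that trace is Lipschitz;*
- *with $C$ depending only on $\Phi$ and $m$,*
$$\int_Z\Psi(\nabla v)\le C\int_SA(|\nabla w|)+C\sum_{Q\in\mathcal F}h^2e(w,Q).\tag{2.2}$$

(The proof is in §4.4.)

### 2.2. Proof of Theorem 2.2

We separate good and bad squares, as is customary in density problems (compare [9]).

The flow of a smooth field transversal to $\partial\Sigma$ gives a bi-Lipschitz collar of $\partial\Sigma$. By reflection in this collar, extend $u$ to an open set $\Sigma'\supset\overline\Sigma$ with $\Psi(\nabla u)\in L^1(\Sigma')$. Let $f=\Psi(\nabla u)$ on $\Sigma'$ and $f=0$ elsewhere. Fix an open set $U$ with $\Sigma\Subset U\Subset\Sigma'$. For large $\lambda$, the set
$$K=\{x\in\overline U:\mathcal Mf(x)\le\lambda\}$$
is compact and nonempty, and $|U\setminus K|\le C\|f\|_{L^1}/\lambda$.

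*Step 1: smoothing near $K$.* Let $u_h$ be a standard mollification of $u$ at a small scale $h$. Let $\chi$ be a $1/h$-Lipschitz cut-off equal to $1$ where $\operatorname{dist}(\cdot,K)\le2h$ and to $0$ where $\operatorname{dist}(\cdot,K)\ge3h$. Put $w=u+\chi(u_h-u)$ on $U$.

Consider the probability density $\kappa_h(z)=(2\pi h|z|)^{-1}1_{D_h}(z)$. The usual potential estimate gives
$$|\nabla u_h|+h^{-1}|u_h-u|\le C\,|\nabla u|*\kappa_h\quad\text{a.e. in }U.$$
By Jensen's inequality,
$$A(|\nabla w|)\le C(f+f*\kappa_h).\tag{2.3}$$
If $Q\subset U$ is a square of side $h$ with $\operatorname{dist}(Q,K)\le3h$, its $h$-neighbourhood lies in a disc of radius $6h$ centred in $K$. Therefore
$$\langle|\nabla w|^2\rangle_Q\le C\lambda,\qquad\sup_Q|\nabla u_h|^2\le C\lambda.\tag{2.4}$$

*Step 2: replacement away from $K$.* Apply Lemma 2.6 with $S=U\setminus K$. For small $h$, all grid squares meeting $\overline\Sigma$ lie in $U$. Let $\mathcal F$ consist of those among them that do not meet $K$. On the others, $w=u_h$ is smooth. We may thus extend the map given by the lemma by $u_h$, and obtain $v_h\in W^{1,\infty}(\Sigma;\mathbb R^m)$.

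The set $T_h=\{0<\operatorname{dist}(\cdot,K)\le5h\}$ has measure tending to $0$. A square $Q\in\mathcal F$ with $\operatorname{dist}(Q,K)\le3h$ lies in $T_h$, and $e(w,Q)\le B(C\sqrt\lambda)$ by (2.4). On every other $Q\in\mathcal F$ we have $w=u$, so $h^2e(w,Q)\le\int_Qf$. Finally, the part of $\Sigma\setminus K$ not covered by $\mathcal F$ lies in $T_h$, and $|\nabla v_h|^2\le C\lambda$ there. Since $f*\kappa_h\to f$ in $L^1$, (2.2) and (2.3) give
$$\limsup_{h\to0}\int_{\Sigma\setminus K}\Psi(\nabla v_h)\le C\int_{U\setminus K}f,\tag{2.5}$$
with $C$ independent of $\lambda$.

*Step 3: conclusion.* On $K\cap\Sigma$ we have $v_h=u_h\to u$ in $L^2$, and $\nabla v_h\to\nabla u$ boundedly almost everywhere. The right side of (2.5) tends to $0$ as $\lambda\to\infty$. A diagonal sequence of Lipschitz maps $v_n$ therefore satisfies $v_n\to u$ in measure, $\nabla v_n\to\nabla u$ in $L^2$, and $\Phi(\nabla v_n)\to\Phi(\nabla u)$ in $L^1$. By Poincaré's inequality, $v_n\to u$ in $W^{1,2}$.

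Every Lipschitz map is a uniform limit of smooth maps, and also of piecewise affine maps, whose gradients converge boundedly almost everywhere. A further diagonal argument ends the proof. $\square$

### 2.3. Proof of Theorem 2.3

*Step 1: blow-up.* We follow the method of Fonseca and Müller [15]. We may assume that the energies converge to a finite limit. By Theorem 2.2, we may also assume that the $u_n$ are Lipschitz. Along a subsequence, $\Phi(\nabla u_n)\,dx$ converges weakly* to a measure $\mu$ on $\Sigma$. It suffices to prove, for a.e. $x_0$, that
$$\Phi(\xi)\le\mu_0,\qquad\text{where }\xi=\nabla u(x_0),\quad\mu_0=\frac{d\mu}{dx}(x_0).$$
For a.e. $x_0$, the map $u$ is $L^2$-differentiable at $x_0$ and $|\mu-\mu_0\,dx|(x_0+D_r)=o(r^2)$. We can then choose $r_k\to0$ and $n_k\to\infty$ such that $z_k(y)=r_k^{-1}\big(u_{n_k}(x_0+r_ky)-u(x_0)\big)$ satisfies
$$z_k\to\xi y\ \text{ in }L^2(D_4),\qquad\Phi(\nabla z_k)\,dy\overset*\rightharpoonup\mu_0\,dy\ \text{ in }D_4.$$
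The $z_k$ are bounded in $W^{1,2}(D_3)$, so $z_k\to\xi y$ in $L^q(D_3)$ for every $q<\infty$.

*Step 2: matching the boundary values.* Fix $0<h<1/10$ and put
$$w_k=\xi y+\big(1-h^{-1}\operatorname{dist}(y,Y)\big)_+(z_k-\xi y).$$
As $A$ has polynomial growth, $A(|z_k-\xi y|/h)\to A(0)$ in $L^1(D_3)$. Hence there is $\Lambda$, independent of $h$, such that
$$\limsup_k\int_TA(|\nabla w_k|)\le\Lambda|T|\qquad\text{for every compact }T\subset D_3.\tag{2.6}$$
Let $S=\{\operatorname{dist}(\cdot,\partial Y)\le3h\}$. Any square $Q\subset S$ of side $h$ parallel to the axes is covered by four squares of the fixed grid with vertices $h\mathbb Z^2$. Applying (2.6) to these finitely many squares shows that, for large $k$, $e(w_k,Q)\le B(C\sqrt\Lambda)$ for all such $Q$ at once.

Apply Lemma 2.6 to $w_k$, with $\mathcal F$ the family of grid squares meeting $\{\operatorname{dist}(\cdot,\partial Y)\le h\}$. Their union $Z_k$ lies in $S$. Since $w_k$ is Lipschitz, the resulting map extends by $w_k$ to a Lipschitz map $v_k$. By (2.2),
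$$\limsup_k\int_{Z_k}\Psi(\nabla v_k)\le C\big(\Lambda+B(C\sqrt\Lambda)\big)|S|\le C_\Lambda h.$$
We have $v_k=z_k$ on $Y\setminus Z_k$, and $v_k=\xi y$ outside $Y\cup Z_k$. Quasiconvexity on $Y_h=(-4h,1+4h)^2$ gives
$$|Y_h|\Phi(\xi)\le\int_Y\Phi(\nabla z_k)+|Y_h\setminus Y|\Phi(\xi)+\int_{Z_k}\Psi(\nabla v_k).$$
Thus $\Phi(\xi)\le\mu_0+C_\Lambda h$, and we let $h\to0$. $\square$

### 2.4. Proof of Lemma 2.5

(a) The function $\Psi$ is finite, rank-one convex and invariant under $O(m)\times O(2)$. So $g(s,t)=\Psi(se_1\mid te_2)$ is symmetric, and is even and convex in each variable. It is therefore nondecreasing in each variable on $[0,\infty)^2$. Since $\Phi$ is moderate,
$$\Psi(\xi)\le\Psi(2\xi)\le C(1+\Phi(\xi))\le 2C\Psi(\xi).$$

(b) The case $J\xi=0$ and the bound $A(|\xi|)\le\Psi(\xi)$ follow from (a). Let $J\xi=t^2>0$. For some $\tau$, the matrix $\xi$ has the same singular values as $\xi_{\pm}=(te_1\mid\pm\tau e_1+te_2)$. Convexity in the second column gives $B(t)\le\frac12\Psi(\xi_+)+\frac12\Psi(\xi_-)=\Psi(\xi)$. Moreover $\xi_+$ is the midpoint of $(te_1\mid2te_2)$ and $(te_1\mid2\tau e_1)$, so
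$$\Psi(\xi)\le\tfrac12B(2t)+\tfrac12A(2|\xi|).$$

(c) With $\theta=r/s$, separate convexity gives
$$B(r)\le\theta^2g(s,s)+2\theta(1-\theta)g(s,0)+(1-\theta)^2g(0,0)\le\theta^2B(s)+(1-\theta^2)A(s).$$
This proves the first inequality. It also reads $r^{-2}B(r)\le s^{-2}B(s)+(r^{-2}-s^{-2})A(s)$. Summing over a partition of $[r,s]$ and refining it gives the second. $\square$

## 3. 3D-2D passage with determinant type constraints

### 3.1. General results

**Theorem 3.1.** *Assume (1.1) and (1.2). Then $\mathcal ZW_0$ is finite and equals $\mathcal QW_0$. Moreover $I_{\rm mem}=\Gamma(\pi)\text{-}\lim I_\varepsilon$ in each of the following cases:*

(a) *$p\ge2$ and $\mathcal ZW_0$ is moderate;*

(b) *$p>1$ and $\mathcal ZW_0\le C(1+|\cdot|^p)$.*

**Theorem 3.2.** *If $W$ satisfies (1.1), (1.2) with $p\ge2$, and (1.4), then $I_{\rm mem}=\Gamma(\pi)\text{-}\lim I_\varepsilon$, with density $\mathcal QW_0=\mathcal ZW_0$.*

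Case (a) is the new one. Case (b) is included so that Theorem 3.1 contains Theorem 1.4 and its incompressible counterpart for all $p>1$. Indeed, (1.3) gives $W_0(\xi)\le C(1+|\xi|^p)$ when $J\xi\ge1$, and this implies (b) by [4, §2.2].

Theorem 3.1 is reduced to the next two propositions, proved in §3.2 and §3.3. For $\psi\in W^{1,p}(\Sigma;\mathbb R^3)$, put
$$I^+(\psi)=\inf\Big\{\limsup_{\varepsilon\to0}I_\varepsilon(\phi_\varepsilon):\pi_\varepsilon(\phi_\varepsilon)\to\psi\text{ in }L^p\Big\}.$$
By the usual diagonal argument, the infimum is attained and $I^+$ is lower semicontinuous for $L^p$ convergence.

**Proposition 3.3.** *In cases (a) and (b), if $\pi_\varepsilon(\phi_\varepsilon)\rightharpoonup\psi$ in $W^{1,p}$, then $\liminf I_\varepsilon(\phi_\varepsilon)\ge I_{\rm mem}(\psi)$.*

**Proposition 3.4.** *Under (1.1), $I^+(\psi)\le\int_\Sigma W_0(\nabla\psi)$ for every $\psi\in\operatorname{Aff}(\Sigma;\mathbb R^3)$.*

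*Proof of Theorem 3.1. Step 1: $\mathcal ZW_0$ is finite.* By (1.1), $W_0$ is finite exactly on the matrices of rank two. It is upper semicontinuous there, since when $\xi$ varies one can rescale $\zeta$ to keep $\det(\xi\mid\zeta)$ fixed. In particular $W_0$ is Borel.

Suppose that $\xi k=0$ with $k\ne0$. Choose $\nu\notin\operatorname{Im}\xi$ and a square $Q$ with no side parallel to $k$. Put $\varphi=\operatorname{dist}(\cdot,\partial Q)\nu$. The four values of $\xi+\nabla\varphi$ have the form $\xi+\nu n^T$ with $n\cdot k\ne0$. Their kernels are $\ker\xi\cap n^\perp$, so their rank exceeds that of $\xi$. Proposition 1.2(a) now gives finiteness of $\mathcal ZW_0$ at matrices of rank one, and then at $0$.

By Proposition 1.2(b), $\Phi:=\mathcal ZW_0=\mathcal QW_0$ is quasiconvex. By (1.2) and Jensen's inequality, $\Phi\ge c|\cdot|^p-C$. In case (a), $\Phi$ therefore satisfies (2.1).

*Step 2: convergence.* The lower bound is Proposition 3.3. By Propositions 3.4 and 1.2(c) and the lower semicontinuity of $I^+$, we have $I^+\le I_{\rm mem}$ on $\operatorname{Aff}(\Sigma;\mathbb R^3)$.

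Let $I_{\rm mem}(\psi)<\infty$. There are $\psi_n\in\operatorname{Aff}(\Sigma;\mathbb R^3)$ with $\psi_n\to\psi$ in $L^p$ and $I_{\rm mem}(\psi_n)\to I_{\rm mem}(\psi)$. In case (a) this follows from Theorem 2.2 and the embedding $W^{1,2}\subset L^p$. In case (b) it follows from density in $W^{1,p}$. Hence $I^+(\psi)\le I_{\rm mem}(\psi)$. For a family attaining $I^+(\psi)$, (1.2) bounds $\pi_\varepsilon(\phi_\varepsilon)$ in $W^{1,p}$ as $\varepsilon\to0$, so it converges weakly there.

If $I_{\rm mem}(\psi)=\infty$, take $\phi_\varepsilon(x,x_3)=\psi(x)$. $\square$

*Proof of Theorem 3.2.* Since $SL(3)$ is connected, each of its compact subsets lies in some product set $\mathcal N^k$. By iteration, (1.4) holds for $P,R$ in any given compact subset, with a larger constant.

Let $P\in O(3)$ and $R\in O(2)$. Changing both signs if necessary, which does not change $P\xi R$, we assume $\det P=1$. Put $\widehat R=\operatorname{diag}(2R,1/\det(2R))\in SL(3)$. The first two columns of $P(\xi\mid\zeta)\widehat R$ form the matrix $2P\xi R$. Therefore
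$$W_0(2P\xi R)\le C(1+W_0(\xi)).$$
If $\varphi\in\operatorname{Aff}_0(Y;\mathbb R^3)$, then $x\mapsto2P\varphi(Rx)$ is a test function on the square $R^{-1}Y$. By Proposition 1.2(a), $\mathcal ZW_0$ satisfies the same inequality. It is thus moderate, and Theorem 3.1(a) applies. $\square$

### 3.2. The lower bound: proof of Proposition 3.3

We slice as in [4]. Pass to a sequence along which the energies converge to their lower limit, which we may assume finite. Put $u_\varepsilon^t=\phi_\varepsilon(\cdot,\varepsilon t)$. By (1.2) and Poincaré's inequality in $x_3$,
$$\int_{-1/2}^{1/2}\|u_\varepsilon^t-\pi_\varepsilon(\phi_\varepsilon)\|_{L^p}^p\,dt\le C\varepsilon^p.$$
Along a subsequence, $u_\varepsilon^t\to\psi$ in $L^p$ for a.e. $t$. Since $W(\xi\mid\zeta)\ge\mathcal QW_0(\xi)$, Fatou's lemma gives
$$\liminf I_\varepsilon(\phi_\varepsilon)\ge\int_{-1/2}^{1/2}\liminf I_{\rm mem}(u_\varepsilon^t)\,dt.$$
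The integrand is at least $I_{\rm mem}(\psi)$. This follows from Theorem 2.3 in case (a), and from Theorem 1.1 and coercivity in case (b). $\square$

### 3.3. The upper bound: proof of Proposition 3.4

As no upper bound on $W$ is available, all gradients must stay in a compact subset of $\mathbb G$. The following lemma makes this possible. Here "smooth" means smooth near $\overline\Sigma$.

**Lemma 3.5.** *Let $\psi\in\operatorname{Aff}(\Sigma;\mathbb R^3)$ have a gradient of rank two a.e. There is $M$, depending only on $\psi$, with the following property. Let $\delta>0$, and let $E\subset\Sigma$ be a finite union of disjoint closed discs near each of which $\psi$ is affine. Then some smooth $u$ satisfies $u=\psi$ on $E$ and*
$$|u-\psi|\le\delta,\qquad|\nabla u|\le M,\qquad J\nabla u\ge1/M\qquad\text{on }\overline\Sigma.$$

(The proof is in §3.3.1.) We may assume $\int_\Sigma W_0(\nabla\psi)<\infty$, so that the finitely many values $\xi_i$ of $\nabla\psi$ have rank two. Fix $\eta>0$ and choose $\zeta_i$ with $W(\xi_i\mid\zeta_i)\le W_0(\xi_i)+\eta$. Given $\delta>0$, take $E$ as in the lemma with $|\Sigma\setminus E|<\delta$, and the corresponding $u$. Put
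$$\zeta^0=\frac{\partial_1u\wedge\partial_2u}{|\partial_1u\wedge\partial_2u|^2},\qquad\text{so that }\det(\nabla u\mid\zeta^0)=1.$$
Choose $\chi\in C_c^\infty(\operatorname{int}E;[0,1])$ with $|E\setminus\{\chi=1\}|<\delta$. Set $\zeta=\chi\zeta_i+(1-\chi)\zeta^0$ on the discs where $\nabla\psi=\xi_i$, and $\zeta=\zeta^0$ elsewhere. The determinant is linear in the last column, so $(\nabla u\mid\zeta)$ lies in a compact subset of $\mathbb G$ independent of $\delta$. Hence
$$\int_\Sigma W(\nabla u\mid\zeta)\le\int_\Sigma W_0(\nabla\psi)+\eta|\Sigma|+C_{\psi,\eta}\,\delta.\tag{3.1}$$

We thicken $u$ using the transversal correction of Conti and Dolzmann [11]. By the implicit function theorem, the equation
$$\int_0^{\tau}\det(\nabla u+s\nabla\zeta\mid\zeta)(x)\,ds=x_3\det(\nabla u\mid\zeta)(x)$$
defines a smooth $\tau(x,x_3)$ near $\overline\Sigma\times\{0\}$, with $\tau(x,0)=0$ and $\partial_3\tau(x,0)=1$. The map $\phi=u+\tau\zeta$ satisfies $\det\nabla\phi=\det(\nabla u\mid\zeta)$, so $\nabla\phi\in\mathbb G$. As $x_3\to0$, we have $\phi\to u$ and $\nabla\phi\to(\nabla u\mid\zeta)$ uniformly. Thus $I^+(u)\le\int_\Sigma W(\nabla u\mid\zeta)$.

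Now use (3.1) and the lower semicontinuity of $I^+$, letting $\delta\to0$ and then $\eta\to0$. $\square$

#### 3.3.1. Proof of Lemma 3.5

This is one-dimensional convex integration [17] with corrugations of Kuiper's type. We give the details because $M$ must not depend on $E$.

Call a pair of smooth maps $(u,X)$, valued in $\mathbb R^3$ and $\mathbb M^{3\times2}$, *$M$-admissible* if $X=\nabla u$ near $E$ and
$$|\nabla u|\le M,\qquad|X|\le M,\qquad JX\ge1/M\qquad\text{on }\overline\Sigma.$$

*Step 1: a first pair.* Mollify a Lipschitz extension of $\psi$ with a radial kernel at a small scale. The result $u$ is uniformly close to $\psi$ and equals $\psi$ near $E$.

The matrices of rank two form a connected open subset of $\mathbb M^{3\times2}$. Fix a smooth path in this set from each $\xi_i$ to $(e_1\mid e_2)$. Let $X=\nabla\psi$ near $E$, let $X$ follow the appropriate path radially in a thin annulus around each disc, and let $X=(e_1\mid e_2)$ elsewhere. Then $(u,X)$ is $M$-admissible, with $M$ depending only on $\psi$.

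*Step 2: corrugation in $x_1$.* Write $X=(X_1\mid X_2)$. Identify the plane $X_2(x)^\perp$ isometrically with $\mathbb C$, so that the projection of $X_1$ is a positive real number and $X_1\wedge X_2$ is a positive multiple of $i$. Let $z(x)\in\mathbb C$ be the projection of $\partial_1u$. Then $|z|\le M$. On an open set $V$ with $E\subset V\subset\Sigma$ where $X=\nabla u$, we have $z\in[M^{-2},M]$.

Let $j(\alpha)=\frac1{2\pi}\int_0^{2\pi}e^{i\alpha\cos t}dt$. This is the Bessel function of order zero, whose first positive zero $\alpha_0$ is less than $\pi$. The loops
$$\omega_\alpha(t)=(M+1)\big(e^{i\alpha\cos t}-j(\alpha)\big)$$
have mean zero, and $\omega_0=0$. Choose a smooth $\alpha(x)\in[0,\alpha_0]$ equal to $0$ near $E$ and to $\alpha_0$ outside $V$. We claim that
$$|z(x)+\omega_{\alpha(x)}(t)|\ge\kappa>0,\qquad\text{with }\kappa\text{ depending only on }M.\tag{3.2}$$
Outside $V$ the left side is at least $1$. For $(z,\alpha,t)\in[M^{-2},M]\times[0,\alpha_0]\times[0,2\pi]$, the number $z+\omega_\alpha(t)$ is real only if $\alpha\cos t=0$. It then equals $z+(M+1)(1-j(\alpha))>0$. Compactness gives (3.2).

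Regarding $\omega_{\alpha(x)}$ as a vector of $X_2(x)^\perp$, put
$$\tilde u(x)=u(x)+\frac1N\int_0^{Nx_1}\omega_{\alpha(x)}(t)\,dt.$$
Then $\tilde u=u$ near $E$. Since the primitive is periodic, we have uniformly, as $N\to\infty$,
$$\tilde u=u+o(1),\qquad\partial_1\tilde u=\partial_1u+\omega_\alpha(Nx_1)+o(1),\qquad\partial_2\tilde u=\partial_2u+o(1).$$
By (3.2) and $|X_2|\ge M^{-2}$, the pair $(\tilde u,(\partial_1\tilde u\mid X_2))$ is $M'$-admissible for large $N$, with $M'$ depending only on $M$.

*Step 3: corrugation in $x_2$.* Apply Step 2 to this new pair with the indices exchanged. We get an $M''$-admissible pair $(\hat u,(\partial_1\tilde u\mid\partial_2\hat u))$, with $M''$ depending only on $M'$. Here $\hat u=\tilde u$ near $E$, and $\hat u-\tilde u$ and $\partial_1\hat u-\partial_1\tilde u$ are as small as we wish. So $\hat u$ satisfies the lemma with constant $2M''$. $\square$

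### 3.4. Examples and optimality of the exponent

**Corollary 3.6.** *Let $W=+\infty$ outside $\mathbb G$ and, on $\mathbb G$,*
$$W(F)=\sum_{i=1}^ka_i\operatorname{tr}\big((F^TF)^{\alpha_i/2}\big)+\sum_{j=1}^lb_j\operatorname{tr}\big((\operatorname{cof}F^TF)^{\beta_j/2}\big)+f(\det F).$$
*Assume that $a_i,b_j,\alpha_i,\beta_j>0$, that $p=\max_i\alpha_i\ge2$, and that $f:(0,\infty)\to[0,\infty)$ is continuous. Then $I_{\rm mem}=\Gamma(\pi)\text{-}\lim I_\varepsilon$.*

*Proof.* For $P,R$ in a compact subset of $SL(3)$, the singular values of $PFR$ and $F$ are comparable, and the determinants are equal. So (1.4) holds. $\square$

Condition (1.4) is unaffected when $1+W$ is multiplied by a function bounded between two positive constants. Anisotropic and multiwell variants of these Ogden energies are therefore covered too. If $W$ is $C^1$ on $\{\det F>0\}$, Gronwall's lemma shows that (1.4) follows from Ball's stress bounds [6],
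$$|DW(F)F^T|+|F^TDW(F)|\le C(1+W(F)).$$

**Proposition 3.7.** *Let $1<p<2$, let $f$ be as above, and let $W(F)=|F|^p+|\operatorname{cof}F|^p+f(\det F)$ on $\mathbb G$ and $W=+\infty$ elsewhere. Then (1.1), (1.2) and (1.4) hold, but $I_\varepsilon$ does not $\Gamma(\pi)$-converge to $I_{\rm mem}$.*

*Proof.* The three conditions are checked as above. The obstruction is cavitation, as in Ball and Murat [7].

Let $\psi_t(x)=(tx,0)$ with $t\ge1$. We have $W_0(\xi)\ge(J\xi)^p$, and the right side is polyconvex. So $I_{\rm mem}(\psi_t)\ge t^{2p}|\Sigma|$.

Cover almost all of $\Sigma$ by disjoint discs $a_i+D_{r_i}\subset\Sigma$ with $r_i\le\varepsilon$. On each of them set
$$y_\varepsilon(x)=ta_i+\big(|x-a_i|^2+(t^2-1)r_i^2\big)^{1/2}\frac{x-a_i}{|x-a_i|}.$$
Then $y_\varepsilon=tx$ on the boundary of each disc, $\det\nabla y_\varepsilon=1$, and $|\nabla y_\varepsilon|\le tr_i/|x-a_i|$. As $p<2$, the map $\phi_\varepsilon=(y_\varepsilon(x),x_3)$ belongs to $W^{1,p}$, and $\pi_\varepsilon(\phi_\varepsilon)\rightharpoonup\psi_t$. Since $|\nabla\phi_\varepsilon|=|\operatorname{cof}\nabla\phi_\varepsilon|=|\nabla y_\varepsilon|$, we get $I_\varepsilon(\phi_\varepsilon)\le Ct^p|\Sigma|$. The lower bound fails for large $t$. $\square$

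## 4. Two filling theorems

From the preceding sections, only Lemma 2.5 is used here.

### 4.1. Preliminaries on loops

A *loop* is a continuous $2\pi$-periodic map $\gamma:\mathbb R\to\mathbb R^m$ of finite length $\ell(\gamma)$ over one period. We regard boundary values on circles as loops. If $\ell(\gamma)>0$, let $\sigma_\gamma(\theta)$ be the signed length of $\gamma$ from $0$ to $\theta$, multiplied by $2\pi/\ell(\gamma)$. Then $|\sigma_\gamma-\mathrm{id}|\le2\pi$ and $\gamma=\gamma^*\circ\sigma_\gamma$, where the loop $\gamma^*$ has constant speed $\ell(\gamma)/2\pi$. For a constant loop put $\gamma^*=\gamma$.

Reparametrizations are joined by homotopies of zero area, a standard device (see for instance [20]). We need the following form.

**Lemma 4.1.** *Let $\beta$ be an $L$-Lipschitz loop. Let $\sigma\in W^{1,2}_{\rm loc}(\mathbb R)$ be such that $\sigma-\mathrm{id}$ is $2\pi$-periodic and bounded by $3\pi$. On $1\le\varrho\le2$, the map*
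$$z(\varrho e^{i\theta})=\beta\big(\theta+(2-\varrho)(\sigma(\theta)-\theta)\big)$$
*joins $\beta\circ\sigma$ to $\beta$, with $J\nabla z=0$ and $|\nabla z|\le CL(1+|\sigma'(\theta)|)$.*

*In particular, a loop $\gamma$ of class $W^{1,2}$ is joined to $\gamma^*$, in either direction, by a map $z$ of the annulus with*
$$J\nabla z=0,\qquad\int\Psi(\nabla z)\le C\int_0^{2\pi}A(|\gamma'|).$$
*This map is Lipschitz if $\gamma$ is.*

*Proof.* Locally $z=\beta\circ s$ with $s$ scalar, so $|\nabla z\,k|\le L|\nabla s\cdot k|$ for all $k\in\mathbb R^2$, almost everywhere. This gives the first part. For nonconstant $\gamma$, take $\beta=\gamma^*$ and $\sigma=\sigma_\gamma$. Then $|\nabla z|\le C(\ell(\gamma)+|\gamma'|)$, and we conclude by Lemma 2.5(b) and Jensen's inequality. The substitution $\varrho\mapsto3-\varrho$ reverses the direction. For constant $\gamma$, take $z$ constant. $\square$

### 4.2. Filling with a pointwise bound on the Jacobian

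In 2026, Lytchak and Stadler [19] proved that every $L$-Lipschitz loop bounds a $5L$-Lipschitz disc of least area. We need to control the Jacobian pointwise, and not only its integral.

**Theorem 4.2.** *Let $w:\overline D\to\mathbb R^m$ be Lipschitz, with a boundary loop $\gamma$ of constant speed and length $\ell>0$. Let $a>\int_DJ\nabla w$. There is a Lipschitz map $v:\overline D\to\mathbb R^m$ with boundary loop $\gamma$ such that*
$$|\nabla v|\le C\ell,\qquad J\nabla v\le Ca\qquad\text{a.e.},$$
*where $C$ depends only on $m$.*

We reparametrize a minimal disc by the inverse of the gradient of a convex function. Stretching maps were used to correct Jacobians by Fischer and Kneuss [12]. Producing such maps from convex potentials is a familiar idea in optimal transport [21]. The proof does not use [19]. It relies on three classical results.

- **Douglas–Radó** (see [24, Chapter I]). A rectifiable Jordan curve in $\mathbb R^n$ is spanned by a map $H\in C(\overline D;\mathbb R^n)$, harmonic and weakly conformal in $D$, which sends $\partial D$ homeomorphically onto the curve. Its area is at most that of any Lipschitz disc whose boundary map is such a homeomorphism.
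- **Hardy–Littlewood** (see [16, Chapter II]). If $F$ is holomorphic in $D$, its nontangential maximal function has $L^1$ norm at most $C\sup_{r<1}\int_0^{2\pi}|F(re^{i\theta})|\,d\theta$.
- **Brenier–McCann** [10, 21]. If $0<\rho\in L^1(D)$, there is a convex function $\varphi$ on $D$ with $\pi|\nabla\varphi|^2\le\int_D\rho$ and $\det\nabla^2\varphi=\rho$ a.e. Here $\nabla^2\varphi$ is the absolutely continuous part of the Hessian.

*Proof. Step 1: the minimal disc.* Replace $w$ by $(w(x),\delta x)\in\mathbb R^{m+2}$. For small $\delta$, the area is still less than $a$, and the boundary loop has constant speed and length at most $2\ell$. Projection onto $\mathbb R^m$ increases neither $|\nabla v|$ nor $J\nabla v$. So we may assume that $\gamma$ parametrizes a Jordan curve.

Let $H$ be the Douglas–Radó disc, so that $\int_DJ\nabla H<a$. Put $\beta_r(\theta)=H(re^{i\theta})$. After an isometry of $D$, we have $\beta_1^*=\gamma$. Since $\beta_r$ is the convolution of $\beta_1$ with the Poisson kernel, $\ell(\beta_r)\le\ell$.

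As $r\to1$, $\beta_r\to\beta_1$ uniformly. The lengths over $[0,\theta]$ and $[\theta,2\pi]$ are lower semicontinuous and have sum at most $\ell$, so both converge to those of $\beta_1$. Hence the monotone functions $\sigma_{\beta_r}$ converge pointwise, and thus uniformly, to the continuous function $\sigma_{\beta_1}$. Therefore
$$\|\beta_r^*-\gamma\|_\infty\le\|\beta_r-\beta_1\|_\infty+\ell\,\|\sigma_{\beta_r}-\sigma_{\beta_1}\|_\infty\to0.$$
Fix $r\in(\frac12,1)$ such that $\ell(\beta_r)>0$ and
$$\|\beta_r^*-\gamma\|_\infty\le\min\{\ell,a/\ell\}.\tag{4.1}$$

*Step 2: a potential that dominates the gradient.* The map $\partial_1H-i\partial_2H$ is holomorphic. By conformality its modulus is $\sqrt2|\nabla H|$, and $\int_0^{2\pi}|\nabla H(se^{i\theta})|\,d\theta=\ell(\beta_s)/s$. These integrals are nondecreasing in $s$, so they are at most $\ell$. By the Hardy–Littlewood theorem, the lower semicontinuous function
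$$N(e^{i\theta})=\sup\{|\nabla H(x)|:|x-e^{i\theta}|<2(1-|x|)\}$$
satisfies $\int_{\partial D}N\le C\ell$.

Consider the pairs $(k,I)$ where $k\ge0$ is an integer and $I$ is a component of $\{N>2^k\ell\}$ of length $|I|\ge2(1-r)$. We have
$$\sum_{(k,I)}2^k|I|\le\frac2\ell\int_{\partial D}N\le C,$$
so there are finitely many such pairs. Choose $x_I\in I$ and set
$$\varphi_I(x)=|I|\sqrt{|I|^2+|x-x_I|^2},\qquad\varphi_1(x)=|x|^2+24\sum_{(k,I)}2^k\varphi_I(x).$$
Each $\varphi_I$ is smooth and convex, with $|\nabla\varphi_I|\le|I|$. Where $|x-x_I|\le2|I|$, its Hessian is at least $5^{-3/2}\mathrm{Id}\ge\frac1{12}\mathrm{Id}$. We claim that
$$|\nabla\varphi_1|\le C,\qquad\nabla^2\varphi_1\ge\big(1+|\nabla H|/\ell\big)\mathrm{Id}\qquad\text{on }\overline D_r.\tag{4.2}$$
Only the second bound needs checking, and only where $|\nabla H(x)|>\ell$. Choose $k\ge0$ with $2^k\ell<|\nabla H(x)|\le2^{k+1}\ell$. The arc $|\theta-\arg x|<1-|x|$ lies in a component $I$ of $\{N>2^k\ell\}$. Then $|I|\ge2(1-|x|)\ge2(1-r)$ and $|x-x_I|\le2|I|$. The term $(k,I)$ contributes at least $2^{k+1}\mathrm{Id}$ to the Hessian, which proves (4.2).

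*Step 3: a potential that dominates the Jacobian.* Apply the Brenier–McCann theorem to the continuous density $\rho=1+J\nabla H/a$, whose integral is at most $\pi+1$. Let $\varphi_2$ be the convolution of the resulting potential with a mollifier $\eta$ of small support. Then $|\nabla\varphi_2|\le2$ near $\overline D_r$.

The singular part of the Hessian of a convex function is nonnegative. The function $\sqrt{\det}$ is monotone and concave on nonnegative symmetric $2\times2$ matrices. Hence, if the support of $\eta$ is small enough,
$$\det\nabla^2\varphi_2\ge(\sqrt\rho*\eta)^2\ge\rho-1\qquad\text{on }\overline D_r.$$
Thus $\varphi=\varphi_1+\varphi_2$ is smooth near $\overline D_r$, and on $\overline D_r$ it satisfies
$$|\nabla\varphi|\le R_0,\qquad\nabla^2\varphi\ge\big(1+|\nabla H|/\ell\big)\mathrm{Id},\qquad\det\nabla^2\varphi\ge J\nabla H/a,\tag{4.3}$$
with $R_0$ depending only on $m$.

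*Step 4: reparametrization.* For $y\in\mathbb R^2$, let $T(y)$ be the unique minimizer of $\varphi(x)-y\cdot x$ over $\overline D_r$. The point $x=T(y)$ satisfies
$$y-\nabla\varphi(x)=\mu x,\qquad\text{with }\mu\ge0,\text{ and }\mu=0\text{ if }|x|<r.\tag{4.4}$$
Let $x'=T(y')$. By (4.4), and by (4.3) integrated along the segment $[x,x']$,
$$(y-y')\cdot(x-x')\ge(\nabla\varphi(x)-\nabla\varphi(x'))\cdot(x-x')\ge|x-x'|\Big(|x-x'|+\frac{|H(x)-H(x')|}\ell\Big).$$
So $T$ is $1$-Lipschitz and $v_0=H\circ T$ is $\ell$-Lipschitz.

On the open set $T^{-1}(D_r)$, the map $T$ is the inverse of $\nabla\varphi$. There
$$J\nabla v_0=\frac{J\nabla H}{\det\nabla^2\varphi}\circ T\le a.$$
Elsewhere $T$ takes values in a circle, so $J\nabla v_0=0$ almost everywhere.

*Step 5: boundary values.* Let $R=2R_0$. If $|y|=R$, then $\mu>0$ in (4.4), so $|T(y)|=r$ and $T(y)\cdot y>0$. Thus $T(Re^{i\theta})=re^{i\tau(\theta)}$, where $\tau$ is Lipschitz and $\tau-\mathrm{id}$ is periodic and bounded by $\pi/2$.

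The boundary loop of $v_0$ on $D_R$ is $\beta_r\circ\tau=\beta_r^*\circ\sigma$, with $\sigma=\sigma_{\beta_r}\circ\tau$. Moreover
$$\frac{\ell(\beta_r)}{2\pi}|\sigma'|=|(\beta_r\circ\tau)'|\le R\ell.$$
Lemma 4.1 joins this loop to $\beta_r^*$ on an annulus, with zero Jacobian and gradient at most $C\ell$. On a second annulus, interpolate linearly between $\beta_r^*$ and $\gamma$. By (4.1), the gradient there is at most $C\ell$ and the Jacobian is at most $Ca$. Glue the three pieces and rescale to $\overline D$. $\square$

### 4.3. Filling with a pointwise bound on the energy

**Theorem 4.3.** *Assume (2.1). Let $w\in W^{1,2}(D;\mathbb R^m)$ have as trace an absolutely continuous loop $\gamma$ with $E_\gamma:=\int_0^{2\pi}A(|\gamma'|)<\infty$. There is a Lipschitz map $v:\overline D\to\mathbb R^m$ with boundary loop $\gamma^*$ such that*
$$\Psi(\nabla v)\le CE_\gamma+C\min\Big\{\int_D\Psi(\nabla w),\ B\big(\|\nabla w\|_{L^2(D)}\big)\Big\}\qquad\text{a.e.}$$

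The function $d\mapsto B(\sqrt d)$ need not be convex, so Jensen's inequality cannot be applied to the area. The following lemma replaces it. Put
$$k_s(\xi)=\min\{J\xi,s^2\}+s(|\xi|-s)_+.$$

**Lemma 4.4.** *Let $X\in L^1(D;\mathbb M^{m\times2})$, let $L>0$ satisfy $L\ge\langle|X|\rangle_D$, and let $d=\inf_{s\ge L}\langle k_s(X)\rangle_D$. Then*
$$B(\sqrt d)\le C\big(A(L)+\langle\Psi(X)\rangle_D\big).$$

(The proof is in §4.3.1.)

*Proof of Theorem 4.3.* Let $\ell=\ell(\gamma)$. By Jensen's inequality, $A(\ell)\le CE_\gamma$. If $\ell=0$, take $v$ constant. Otherwise attach to $w$ the annulus of Lemma 4.1 and rescale. This gives $\tilde w\in W^{1,2}(D;\mathbb R^m)$ with trace $\gamma^*$ and
$$\int_DJ\nabla\tilde w=\int_DJ\nabla w,\qquad\int_D\Psi(\nabla\tilde w)\le CE_\gamma+C\int_D\Psi(\nabla w).\tag{4.5}$$
Extend it by $\tilde w(\varrho e^{i\theta})=\gamma^*(\theta)$ for $\varrho\ge1$. Outside $D$ we have $|\nabla\tilde w|\le\ell$ and $J\nabla\tilde w=0$. Set
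$$L=\ell+\langle|\nabla\tilde w|\rangle_D,\qquad d=\inf_{s\ge L}\langle k_s(\nabla\tilde w)\rangle_D.$$

We use Lipschitz truncation [1]. For $s\ge L$, let $O_s=\{\mathcal M|\nabla\tilde w|>2s\}$. A disc centred outside $D_2$ that meets $D$ has radius at least $1$, so the mean of $|\nabla\tilde w|$ over it is at most $L$. Hence $O_s\subset D_2$. The weak $L^1$ estimate gives
$$|O_s|\le\frac Cs\int_D(|\nabla\tilde w|-s)_+.$$
The restriction of $\tilde w$ to its Lebesgue points outside $O_s$ extends to a $Cs$-Lipschitz map $w_s$ on $\mathbb R^2$. Its boundary loop on $D_2$ is $\gamma^*$. Almost everywhere outside $O_s$ we have $\nabla w_s=\nabla\tilde w$ and $J\nabla\tilde w\le4s^2$. Therefore
$$\int_{D_2}J\nabla w_s\le4\int_D\min\{J\nabla\tilde w,s^2\}+Cs^2|O_s|\le C\langle k_s(\nabla\tilde w)\rangle_D.$$

Choose $s$ almost optimal and apply Theorem 4.2 to $w_s(2\,\cdot)$. We get $v$ with boundary loop $\gamma^*$, $|\nabla v|\le C\ell$ and $J\nabla v\le C(d+1)$. By Lemma 2.5(b), and because $A\ge1$,
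$$\Psi(\nabla v)\le C\big(A(\ell)+B(\sqrt d)\big).$$

It remains to bound $B(\sqrt d)$ in two ways. Since $\nabla\tilde w\in L^2(D)$, letting $s\to\infty$ and using (4.5) gives
$$d\le\langle J\nabla\tilde w\rangle_D\le\|\nabla w\|_{L^2(D)}^2.$$
On the other hand, Lemma 4.4, Jensen's inequality for $A$ and (4.5) give $B(\sqrt d)\le CE_\gamma+C\int_D\Psi(\nabla w)$. $\square$

#### 4.3.1. Proof of Lemma 4.4

All means are taken over $D$. Put $E=A(L)+\langle\Psi(X)\rangle$. We may assume $d>0$ and $E<\infty$. Taking $s=L$ shows that $d\le2L^2$. Let
$$s_*=\inf\big\{s\ge L:\langle\min\{JX,s^2\}\rangle\ge d/2\big\}\in[L,+\infty].$$

*Step 1: $s_*$ is finite.* For $L\le s<s_*$, the definition of $d$ gives
$$\langle(|X|-s)_+\rangle\ge\frac d{2s}=d\int_s^\infty\frac{y-s}{y^3}\,dy.$$
Consequently $\langle(|X|-s)_+\rangle\ge d\int_L^{s_*}(y-s)_+y^{-3}dy$ for every $s\ge L$. As $A$ is convex and nondecreasing, there is a nonnegative measure $\nu$ on $[L,\infty)$ with
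$$(A(y)-A(L))_+=\int(y-s)_+\,d\nu(s).$$
Integrating the previous inequality against $\nu$, we obtain
$$d\int_L^{s_*}\frac{A(y)}{y^3}\,dy\le\langle A(|X|)\rangle+\frac{d\,A(L)}{2L^2}\le E.\tag{4.6}$$
Since $A(y)\ge cy^2$, this forces $s_*<\infty$. By continuity, $\langle\min\{JX,s_*^2\}\rangle\ge d/2$.

*Step 2: conclusion.* Put $t=\sqrt d/2\le L$. We claim that
$$B(t)\le\frac{t^2}{r^2}B(r)+2E\qquad\text{for }t\le r\le s_*.\tag{4.7}$$
For $r\le L$ this follows from the first inequality of Lemma 2.5(c). For $r>L$, apply that inequality between $t$ and $L$, then the second one between $L$ and $r$, and use (4.6).

Let $r(x)=\min\{\sqrt{JX(x)},s_*\}$. Then $B(r)\le\Psi(X)$ by Lemma 2.5(b), and
$$\langle r^21_{\{r\ge t\}}\rangle\ge d/2-t^2=t^2.$$
Multiply (4.7) by $r^2$ and integrate over $\{r\ge t\}$. This gives $(B(t)-2E)_+\le\langle\Psi(X)\rangle\le E$. Hence $B(\sqrt d)=B(2t)\le CE$. $\square$

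### 4.4. Proof of Lemma 2.6

Consider the translates of the grid with vertices $h\mathbb Z^2$. For almost every translate, the traces of $w$ on the edges contained in $U$ are of class $W^{1,2}$ and agree at the vertices. Their tangential derivatives are the corresponding columns of $\nabla w$. By Fubini's theorem, we can choose such a translate whose union of edges $G$ satisfies
$$h\int_{G\cap S}A(|\nabla w|)\,d\mathcal H^1\le2\int_SA(|\nabla w|).\tag{4.8}$$

First define $v$ on the edges of the squares of $\mathcal F$. If $w$ is Lipschitz along an edge, put $v=w$ there. Otherwise let $v$ be the constant-speed reparametrization of $w$ along that edge. This preserves the values at the vertices. By Jensen's inequality, it does not increase the integral of $A$ of the speed.

Fix a bi-Lipschitz map $\Theta:\overline D\to\overline Y$ sending $(1,0)$ to a vertex. For $Q=x_Q+h\overline Y\in\mathcal F$, consider $h^{-1}w(x_Q+h\Theta(\cdot))$, with boundary loop $\gamma$. Let $\tilde\gamma$ be the Lipschitz loop obtained in the same way from $v|_{\partial Q}$. Then $\tilde\gamma^*=\gamma^*$.

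Fill $\gamma^*$ by Theorem 4.3, and join $\gamma^*$ to $\tilde\gamma$ by Lemma 4.1. Returning to $Q$, we obtain a Lipschitz extension of $v|_{\partial Q}$ with
$$\int_Q\Psi(\nabla v)\le Ch\int_{\partial Q}A(|\nabla w|)\,d\mathcal H^1+Ch^2e(w,Q).$$
Each edge belongs to at most two squares. Summing over $\mathcal F$ and using (4.8) gives (2.2). $\square$
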